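\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathfrak B}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Inequalities of Different Metrics on General Domains]
{Sharp Constants in Polynomial Inequalities of Different Metrics
on Domains with Corners and on Convex Bodies}
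\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the sharp constants in the $L_p\to L_q$
Nikolskii inequalities for algebraic polynomials in the whole range
$0<p<q\le\iy$. The results hold on every compact $C^2$ domain, with or
without corners, for all integrable Jacobi-type weights, and on every convex
body for the Lebesgue measure. The limits are sharp constants for entire
functions. We also show that Ganzburg's formula for the ball remains valid
for $0<p<1$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
Ganzburg \cite{G} determined the asymptotic behaviour of the sharp
$L_p\to L_\iy$ constants, $p\ge1$, for polynomials on the cube and the ball
with Gegenbauer-type weights. He left open the cases of other domains, of
Jacobi-type weights, and of $p<1$. Here we treat these three questions
together, and we replace $L_\iy$ by any $L_q$ with $q>p$.

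\medskip\noindent
\textbf{Notation.}
For $z,w\in\CC^m$ we write $(z,w):=\sum z_jw_j$, and $|z|$ is the Euclidean
norm. Let $Q^m:=[-1,1]^m$, let $\BB^m$ be the closed unit ball of $\R^m$, and
let $\sinc z:=z^{-1}\sin z$. The support function of a convex body $\Sigma$
is $H_\Sigma(y):=\max_{s\in\Sigma}(s,y)$. The letters $c,C$ stand for
positive constants that may change from line to line.

We fix a convex body $V\subset\R^m$ that is symmetric about all coordinate
hyperplanes (the $\Pi$-condition of \cite{G}). The space $\PP_{aV}$ is spanned
by the monomials whose exponents lie in $aV$. For the unit octahedron $V$ and
$a=n$, this is the space $\PP_{n,m}$ of polynomials of total degree at most
$n$.

For an origin-symmetric convex body $\Sigma$, let $B_\Sigma$ consist of the
entire functions with $|f(z)|\le C_f\exp H_\Sigma(\im z)$. These are the
functions of exponential type $\Sigma$ that are bounded on $\R^m$. (In the
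weighted spaces of \cite{G} boundedness is automatic, see
\cite[Lemma 3.1]{G}.) Let $B_{\Sigma,k}$ be the set of $f\in B_\Sigma$ that
are even in each of the first $k$ variables. For $\Sigma=[-1,1]$ we write
$B_1$, and $B_{1,e}$ for its even part.

Throughout, $0<p<q\le\iy$ and $\sigma:=1/p-1/q$. The space $L_{r,W}(\Omega)$
is taken with respect to $W\,dx$. For a class $B$ and a point $\xi$, we set
\[
\NN_{p,q}(B,\Omega,W):=\sup_f
\frac{\|f\|_{L_{q,W}(\Omega)}}{\|f\|_{L_{p,W}(\Omega)}},\qquad
\NN_p^{\,\xi}(B,\Omega,W):=\sup_f\frac{|f(\xi)|}{\|f\|_{L_{p,W}(\Omega)}},
\]
where $f$ runs over the nonzero elements of $B\cap L_{p,W}(\Omega)$.

\begin{definition}\label{D1}
A nonempty compact set
$\Omega=\{x\in\R^m:\rho_j(x)\ge0,\ 1\le j\le N\}$, with $\rho_j\in C^2(\R^m)$,
is a \emph{domain with corners} if at each $\xi\in\Omega$ the gradients
$\nabla\rho_j(\xi)$, $j\in J(\xi):=\{j:\rho_j(\xi)=0\}$, are linearly
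independent. A \emph{Jacobi-type weight} on $\Omega$ is a function
$W=W_0\prod_{j=1}^N\rho_j^{\la_j-1/2}$, where all $\la_j>-1/2$ and $W_0$ is
continuous and positive on $\Omega$.
\end{definition}
\noindent
Closures of bounded $C^2$ domains, cubes, simplices, cylinders, and half-balls
are examples. Neither convexity nor symmetry is assumed.

\medskip\noindent
\textbf{Inequalities of Different Metrics.}
By results of Daugavet \cite{D}, the constant $\NN_{p,\iy}(\PP_{n,m},\Omega,1)$
is $O(n^{2m/p})$ for convex bodies and $O(n^{(m+1)/p})$ for smooth domains.
Ganzburg \cite[Theorems 1.3 and 1.5]{G} proved that for $p\ge1$ and
$\la_j,\la\ge0$,
\begin{multline}\label{E1.1}
\lim_{a\to\iy}a^{-(m+2\sum\la_j)/p}
\NN_{p,\iy}\Bigl(\PP_{aV},Q^m,\prod(1-x_j^2)^{\la_j-1/2}\Bigr)\\
=2^{m/p}\NN_p^{\,0}\Bigl(B_V,\R^m,\prod|t_j|^{2\la_j}\Bigr),
\end{multline}
\begin{multline}\label{E1.2}
\lim_{n\to\iy}n^{-(m+2\la)/p}
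\NN_{p,\iy}\bigl(\PP_{n,m},\BB^m,(1-|x|^2)^{\la-1/2}\bigr)\\
=A_1\NN_p^{\,0}\bigl(B_{1,e},\R,|u|^{m+2\la-1}\bigr)
=A_2\NN_p^{\,0}\bigl(B_{\BB^m},\R^m,|t|^{2\la}\bigr),
\end{multline}
where
\[
A_1^p=\frac{2\Gamma(\la+m/2)}{\pi^{(m-1)/2}\Gamma(\la+1/2)},\qquad
A_2^p=\frac{\pi^{m/2}}{\Gamma(m/2)}A_1^p .
\]
For the interval see also Gorbachev and Martyanov \cite{GM}. Following Arestov
and Deikalova \cite{AD}, the proofs in \cite{G} use generalized translation
operators. This requires $p\ge1$, $q=\iy$, and a special pair $(\Omega,W)$.

For finite $q$, Levin and Lubinsky \cite{LL} on the circle and Dai, Gorbachev,
and Tikhonov \cite{DGT} on the sphere obtained a lower bound for the lower
limit. Gorbachev's survey \cite{Go} records that asymptotic equalities were
known only for $q=\iy$.

\medskip\noindent
\textbf{Main Results and Remarks.}
The limits depend on $\Omega$ and $V$ through the Siciak--Zakharyuta extremal
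function associated with $V$ (see \cite{BL}). Put
$L_V(z):=H_V(\log^+|z_1|,\ldots,\log^+|z_m|)$. Call a plurisubharmonic (psh)
function $u$ on $\CC^m$ \emph{admissible} if $u\le0$ on $\Omega$ and $u-L_V$ is
bounded above, and let
\[
G(z):=\sup\{u(z):u\text{ is admissible}\}.
\]

Let $\Omega$ and $W$ be as in Definition \ref{D1}, and let $\xi\in\Omega$.
Renumber the $\rho_j$ so that $J(\xi)=\{1,\ldots,k\}$, $k=k(\xi)\ge0$. Choose
real affine functions $\ell_j$ vanishing at $\xi$ such that
$\Psi:=(\rho_1,\ldots,\rho_k,\ell_{k+1},\ldots,\ell_m)$ is nonsingular at
$\xi$. The $C^2$ map
\[
\theta(t):=\Psi^{-1}(t_1^2,\ldots,t_k^2,t_{k+1},\ldots,t_m)
\]
takes a neighbourhood of $0$ in $\R^m$ onto a neighbourhood of $\xi$ in
$\Omega$. Let $\theta_s(w)$ be the quadratic Taylor polynomial of
$w\mapsto\theta(s+w)$; it is defined for all $w\in\CC^m$. We prove in
Proposition \ref{P2.3} that the relation
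\begin{equation}\label{E1.3}
H_{\Sigma_\xi}(y)=\lim_{a\to\iy}aG(\theta_0(iy/a)),\qquad y\in\R^m,
\end{equation}
defines an origin-symmetric convex body $\Sigma_\xi$. Finally, we set
\[
\omega_\xi(t):=\prod_{j\le k}|t_j|^{2\la_j},\quad
\mu_\xi:=m+2\sum_{j\le k}\la_j,\quad
c_\xi:=\frac{W_0(\xi)\prod_{j>k}\rho_j(\xi)^{\la_j-1/2}}{|\det\Psi'(\xi)|}.
\]

\begin{theorem}\label{T1}
Let $\Omega$ be a domain with corners, let $W$ be a Jacobi-type weight, and put
$\mu:=\max_{\xi\in\Omega}\mu_\xi$ and $X:=\{\xi\in\Omega:\mu_\xi=\mu\}$. Then
for $0<p<q\le\iy$,
\[
\lim_{a\to\iy}a^{-\mu\sigma}\NN_{p,q}(\PP_{aV},\Omega,W)
=\sup_{\xi\in X}c_\xi^{-\sigma}
\NN_{p,q}\bigl(B_{\Sigma_\xi,k(\xi)},\R^m,\omega_\xi\bigr)\in(0,\iy).
\]
\end{theorem}
\noindent
For a $C^2$ domain and $W=1$ we have $\mu=m+1$ and $X=\partial\Omega$. There is
also a pointwise version.

\begin{theorem}\label{T2}
For the same $\Omega$ and $W$, every $\xi\in\Omega$, and $0<p<\iy$,
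\[
\lim_{a\to\iy}a^{-\mu_\xi/p}\NN_p^{\,\xi}(\PP_{aV},\Omega,W)
=c_\xi^{-1/p}\NN_p^{\,0}\bigl(B_{\Sigma_\xi,k(\xi)},\R^m,\omega_\xi\bigr).
\]
\end{theorem}

Next, let $\Omega$ be any convex body. Let $T_\xi$ be the closed cone generated
by $\Omega-\xi$, and let $T_\xi^*:=\{\nu:(\nu,x)\ge0\text{ on }T_\xi\}$. We call
$\xi\in\Omega$ a \emph{vertex} if $T_\xi$ contains no line. For
$\zeta\in\CC^m$, let $h_\xi(\zeta)$ be the infimum of all $b>0$ for which some
$y\in\Omega$ satisfies
\[
|(\nu,\zeta)|-\re(\nu,\zeta)\le\tfrac12b^2(\nu,y-\xi)
\qquad\text{for all }\nu\in T_\xi^*.
\]
Let $E_\xi$ be the class of entire functions with $|f|\le C_fe^{h_\xi}$.

\begin{theorem}\label{T3}
Let $\Omega\subset\R^m$ be a convex body, and let $X$ be the set of its
vertices. Then for $0<p<q\le\iy$,
\[
\lim_{n\to\iy}n^{-2m\sigma}\NN_{p,q}(\PP_{n,m},\Omega,1)
=\sup_{\xi\in X}\NN_{p,q}(E_\xi,T_\xi,1)<\iy,
\]
where $\sup\emptyset:=0$. The limit is positive if and only if $X\ne\emptyset$.
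\end{theorem}

For the cube and the ball, Theorem \ref{T1} takes the following explicit forms.

\begin{theorem}\label{T4}
Let $W(x)=\prod_{j=1}^m(1-x_j)^{\alpha_j}(1+x_j)^{\beta_j}$, where
$\alpha_j\ge\beta_j>-1$, and order the variables so that $\alpha_j\ge-1/2$
exactly for $j\le k$. Put $\mu:=m+\sum_{j\le k}(2\alpha_j+1)$,
\[
b_j:=2^{\beta_j-\alpha_j-1}\ \ (j\le k),\qquad
b_j:=\min_{|x|<1}(1-x)^{\alpha_j+1/2}(1+x)^{\beta_j+1/2}\ \ (j>k).
\]
Then for $0<p<q\le\iy$,
\[
\lim_{a\to\iy}a^{-\mu\sigma}\NN_{p,q}(\PP_{aV},Q^m,W)
=(b_1\cdots b_m)^{-\sigma}
\NN_{p,q}\Bigl(B_{V,k},\R^m,\prod_{j\le k}|t_j|^{2\alpha_j+1}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{T5}
Let $W(x)=(1-|x|^2)^{\la-1/2}$, $\la>-1/2$, and $\mu:=m+2\max\{\la,0\}$.

\noindent{\rm(a)} For $0<p<q\le\iy$,
\[
\lim_{n\to\iy}n^{-\mu\sigma}\NN_{p,q}(\PP_{n,m},\BB^m,W)=
\begin{cases}
2^\sigma\NN_{p,q}(B_{\BB^m,1},\R^m,|t_1|^{2\la}),&\la\ge0,\\
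\NN_{p,q}(B_{\BB^m},\R^m,1),&\la<0.
\end{cases}
\]
{\rm(b)} For $\la\ge0$, equalities \eqref{E1.2} hold for all $p\in(0,\iy)$, and
both constants $\NN_p^{\,0}$ in \eqref{E1.2} are attained.
\end{theorem}
\noindent
Symmetrization by averaging is not available for $p<1$. In the proof of part
(b) we use the next result instead.

\begin{theorem}\label{T6}
For $0<p<\iy$ and $\gamma\ge0$, the constant $\NN_p^{\,0}(B_1,\R,|u|^\gamma)$ is
attained at an even function.
\end{theorem}

\begin{remark}
Theorems \ref{T1}, \ref{T3}, and \ref{T4} address the problems listed in
\cite[Remark 1.10]{G}. One point remains undecided. For $\alpha_j=\beta_j\ge-1/2$,
$q=\iy$, and $p<1$, Theorem \ref{T4} gives the limit in \eqref{E1.1} with
$\NN_{p,\iy}(B_{V,m},\cdot,\cdot)$ in place of $\NN_p^{\,0}(B_V,\cdot,\cdot)$. We
do not know whether these two constants coincide for every $V$, as they do for
$p\ge1$.
\end{remark}

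\begin{remark}
Limits of the type in Theorem \ref{T2} were obtained by Ganzburg at the centre
of the cube and of a symmetric convex body \cite{G,G3}. For $p=2$ the theorem
describes Christoffel functions. At interior points this case belongs to the
study of bulk universality, see Kro\'o and Lubinsky \cite{KL} and the recent
paper of Huang \cite{Hu}, and we claim no priority for it. For interior points
of convex bodies and total degree, the limit \eqref{E1.3} was computed in
\cite{BLMR}.
\end{remark}

\begin{remark}
The extremal problem of Theorem \ref{T6} with $\gamma=0$ was studied in
\cite{BCOS}. Bondarenko, Ortega-Cerd\`a, and Seip \cite{BOS} have announced that
its solution is unique for $0<p<1$, which implies the case $\gamma=0$ of the
theorem. We need $\gamma=m+2\la-1$, and we do not use their result.
\end{remark}

In Section \ref{S2} we show that $G$ has a scaling limit at every point of
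$\Omega$. The main step is Lemma \ref{L2.2}, which takes over the role of the
translation operators. Section \ref{S3} contains the proofs of Theorems
\ref{T1}--\ref{T3}. Three known tools are used there: the construction of
polynomials by H\"ormander's $\bar\partial$-estimate, localization by needle
polynomials (cf.\ \cite{KL}), and the concentration-compactness idea of Lions
\cite{Li}. Theorem \ref{T6} is proved in Section \ref{S4} by conformal mapping,
and Theorems \ref{T4} and \ref{T5} are proved in Section \ref{S5}.

\section{Scaling Limits of the Extremal Function}\label{S2}
\noindent
We refer to the setting of Theorems \ref{T1} and \ref{T2} as \emph{Case I}. The
setting of Theorem \ref{T3}, where $V$ is the octahedron, $W=1$, and $\mu:=2m$,
is \emph{Case II}. Let $g$ be the Green function of $\CC\setminus[0,1]$ with
pole at infinity. Then $g(z)\le C|z|^{1/2}$, and $g(z)=2|\im\sqrt z|+O(|z|)$ as
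$z\to0$.

\medskip\noindent
\textbf{General Properties.}
The first lemma collects standard facts. The translation argument in its proof
is due to B\l ocki.

\begin{lemma}\label{L2.1}
In both cases the following statements hold.

\noindent{\rm(a)} The function $G$ is admissible, $G=0$ on $\Omega$, $G>0$ on
$\CC^m\setminus\Omega$, and
\begin{equation}\label{E2.1}
|G(z)-G(z')|\le C|z-z'|^{1/2},\qquad z,z'\in\CC^m.
\end{equation}
{\rm(b)} If $P\in\PP_{aV}$ and $|P|\le1$ on $\Omega$, then $|P|\le e^{aG}$ on
$\CC^m$, and $|\nabla P|\le Ca^2$ within distance $a^{-2}$ of $\Omega$.

\noindent{\rm(c)} If $P$ is entire and $|P(z)|\le C_P(1+|z|)^le^{aG(z)}$, then
$P\in\PP_{(a+Cl)V}$, where $C=C(V)$.
\end{lemma}

\begin{proof}
Every $x\in\Omega$ is a vertex of a parallelepiped $x+A([0,1]^m)\subset\Omega$
with $\|A^{-1}\|\le C$. For an admissible $u$, the maximum principle, applied in
one variable at a time, gives $u(x+Az)\le C\sum g(z_j)$. Hence
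$u(\cdot+v)-C|v|^{1/2}$ is admissible for all $v\in\CC^m$. This proves
\eqref{E2.1}, so $G$ is continuous and psh.

Given $z$, put $s_j:=\log^+|z_j|$. The subharmonic function
$\tau\mapsto u\bigl((z_je^{(\tau-1)s_j})_{j=1}^m\bigr)$ is at most
$L_V(z)\re\tau+C_u$ for $\re\tau\ge0$. On the imaginary axis it does not exceed
the maximum of $G$ on the unit polydisc. The Phragm\'en--Lindel\"of principle
gives $G\le L_V+C$.

If $R$ is a real polynomial with $0\le R\le1$ on $\Omega$, then $c\,g(R)$ is
admissible for some $c=c(R)>0$, so
\begin{equation}\label{E2.2}
G\ge c\,g(R).
\end{equation}
For $z\notin\Omega$ there is such an $R$, of degree at most two, with
$R(z)\notin[0,1]$. This completes the proof of (a).

In (b), the function $a^{-1}\log|P|$ is admissible, and the gradient bound
follows from \eqref{E2.1} and Cauchy's estimate. In (c) we have
$|P|\le C_P'e^{bL_V}$ with $b=a+Cl$. So the coefficient of $z^\nu$ is at most
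$C_P'\exp(bH_V(s)-(\nu,s))$ in modulus for every $s\in[0,\iy)^m$. By the
symmetry of $V$, the infimum of this bound is zero if $\nu\notin bV$.
\end{proof}

\noindent
\textbf{Domains with Corners.}
Fix $\xi\in\Omega$ in Case I. For large $C_0$ and small $c_0>0$, the polynomial
\[
D(z):=c_0\Bigl(\sum_{j\le k}(\nabla\rho_j(\xi),z-\xi)+C_0(z-\xi,z-\xi)\Bigr)
\]
satisfies
\begin{equation}\label{E2.3}
D(x)\le1,\qquad D(x)\asymp\sum_{j\le k}\rho_j(x)+|x-\xi|^2,\qquad x\in\Omega.
\end{equation}
Thus $D(\theta(t))\asymp|t|^2$, and $D(\theta_0(w))=\mathcal Q(w)+O(|w|^3)$ for a
positive definite quadratic form $\mathcal Q$.

A partition of unity and the Weierstrass theorem provide a real polynomial
vector field $Y$ with $(\nabla\rho_j,Y)\ge1$ on $\Omega\cap\{\rho_j=0\}$ for all
$j$. By the mean value theorem and compactness, there is $c_1>0$ such that
\begin{equation}\label{E2.4}
y+bY(x)+v\in\Omega
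\end{equation}
whenever $x,y\in\Omega$, $|x-y|\le c_1$, $0\le b\le c_1$, $v\in\R^m$, and
$|v|\le c_1b$.

\begin{lemma}\label{L2.2}
For every $\vep>0$ there is $\delta>0$ such that
\[
G(\theta_s(w))\le(1+\vep)G(\theta_0(w))+\vep|w|,\qquad
s\in\R^m,\ w\in\CC^m,\ |s|,|w|<\delta.
\]
\end{lemma}

\begin{proof}
We construct a multivalued algebraic map that is close to the identity, maps
$\Omega$ into itself, and takes $\theta_0(w)$ approximately to $\theta_s(w)$.

Let $\eta>0$ be small. The constants $C$ and those in the $O$-terms below do not
depend on $\eta$. For $j\le k$, let $\tilde\rho_j$ be the quadratic Taylor
polynomial of $\rho_j$ at $\xi$ plus
$\eta(z-\xi,z-\xi)+C_\eta(z-\xi,z-\xi)^2$, where $C_\eta$ is so large that
$\tilde\rho_j\ge\rho_j$ on $\Omega$. For $z\in\CC^m$, consider the finite set
\[
S(z):=\{\tau\in\CC^m:\tau_j^2=\tilde\rho_j(z)\ (j\le k),\ \
\tau_j=\ell_j(z)\ (j>k)\}.
\]
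It is real for $z\in\Omega$. Define $\tilde\theta$ in the same way as $\theta$,
with $\tilde\rho_j$ in place of $\rho_j$. This map is holomorphic near $0$, and
near $(\xi,0)$ the relation $\tau\in S(z)$ means that $z=\tilde\theta(\tau)$. Put
$\Delta_s(\tau):=\theta(s)-\xi+(\theta'(s)-\theta'(0))\tau$. We compare Taylor
expansions and use the continuity of $\theta''$. For real $s$ and complex $\tau$
with $|s|,|\tau|\le\delta_1(\eta)$, this gives
\begin{equation}\label{E2.5}
\tilde\theta(\tau)=\theta_0(\tau)+O(\eta|\tau|^2),\qquad
\tilde\theta(\tau)+\Delta_s(\tau)=\theta_s(\tau)+O(\eta|\tau|^2).
\end{equation}
For real $\tau$ we may replace $\theta_s(\tau)$ here by $\theta(s+\tau)$. Now set
\[
\Phi_s(z,\tau):=z+\Delta_s(\tau)+C_1\eta D(z)Y(z),\qquad \tau\in S(z).
\]

We claim that there is $C_1$, independent of $\eta$, such that for small $\eta$
and then for small $s$,
\begin{equation}\label{E2.6}
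\Phi_s(x,\tau)\in\Omega,\qquad x\in\Omega,\ \tau\in S(x).
\end{equation}
We apply \eqref{E2.4} with $b=C_1\eta D(x)$. If $|x-\xi|\le\delta_2(\eta)$, then
$|\tau|^2\le CD(x)$ by \eqref{E2.3}. So \eqref{E2.5} yields
$x+\Delta_s(\tau)=y+v$ with $y=\theta(s+\tau)\in\Omega$ and $|v|\le C\eta D(x)$,
and it suffices to take $C_1:=C/c_1$. If $|x-\xi|>\delta_2(\eta)$, we take $y=x$
and $v=\Delta_s(\tau)$. Here $b$ is bounded away from zero, while $v\to0$
uniformly as $s\to0$. This proves \eqref{E2.6}.

The function $u_s(z):=\max_{\tau\in S(z)}G(\Phi_s(z,\tau))$ is continuous. It is
psh off the hypersurface $\tilde\rho_1\cdots\tilde\rho_k=0$, and hence on
$\CC^m$. By \eqref{E2.6} it vanishes on $\Omega$. Fix an open ball
$U\supset\Omega$ in $\CC^m$. On $\partial U$ we have $G\ge c$ and, for small $s$,
$|\Phi_s-z|\le C\eta$. By \eqref{E2.1}, $u_s<(1+C\sqrt\eta)G$ near $\partial U$.
Therefore the function equal to $\max\{G,u_s/(1+C\sqrt\eta)\}$ in $U$ and to $G$
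elsewhere is admissible. It follows that $u_s\le(1+C\sqrt\eta)G$ in $U$.

Finally, take $z=\tilde\theta(w)$ and $\tau=w$ with $w$ small. By \eqref{E2.5}
and the estimate $D(z)=O(|w|^2)$, both $z-\theta_0(w)$ and
$\Phi_s(z,w)-\theta_s(w)$ are $O(\eta|w|^2)$. Now \eqref{E2.1} gives the lemma
with $\vep=C\sqrt\eta$.
\end{proof}

\begin{proposition}\label{P2.3}
There is an origin-symmetric convex body $\Sigma_\xi$, symmetric also in each of
the first $k$ coordinates, such that
\[
u_a(w):=aG(\theta_0(w/a))\to H_{\Sigma_\xi}(\im w),\qquad a\to\iy,
\]
locally uniformly in $\CC^m$. Moreover, for some $\delta>0$,
\begin{equation}\label{E2.7}
G(\theta_s(w))\le C|w|,\qquad |s|,|w|<\delta.
\end{equation}
\end{proposition}

\begin{proof}
For $\eta\in(0,1]$ let $v_\eta(w):=G(\theta_0(w)+\eta(w,w)Y(\xi))$. By
\eqref{E2.4}, this psh function vanishes for small real $w$. By \eqref{E2.1},
\begin{equation}\label{E2.8}
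|v_\eta(w)-G(\theta_0(w))|\le C\sqrt\eta\,|w|.
\end{equation}
For small real $x$ and a real unit vector $y$, we estimate
$\zeta\mapsto v_1(x+\zeta y)$ in a fixed half-disc by the harmonic measure of
its arc. This gives $v_1(w)\le C|\im w|$ near $0$. So \eqref{E2.7} follows from
\eqref{E2.8} and Lemma \ref{L2.2}.

Below, the $o$-terms are locally uniform. For real $x$ we have
$\theta_{x/a}(w/a)=\theta_0((x+w)/a)+o(a^{-2})$. Lemma \ref{L2.2} and
\eqref{E2.1} then give $u_a(x+w)\le u_a(w)+o(1)$. Using this also with $-x$, we
obtain
\begin{equation}\label{E2.9}
u_a(x+iy)=u_a(iy)+o(1).
\end{equation}

Consider the subharmonic function $\zeta\mapsto u_a(iy_0+\zeta(y_1-y_0))$ in the
rectangle $|\re\zeta|\le R$, $0\le\im\zeta\le1$. On the vertical sides it is
$O(R)$ for large $a$, by \eqref{E2.7}. Their harmonic measure at the points $it$
is $O(e^{-\pi R})$. We use \eqref{E2.9} on the horizontal sides and let first
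$a\to\iy$ and then $R\to\iy$. The result is
\[
u_a\bigl(i((1-t)y_0+ty_1)\bigr)\le(1-t)u_a(iy_0)+tu_a(iy_1)+o(1),
\qquad 0\le t\le1.
\]
Locally uniformly bounded functions that are convex up to $o(1)$ are locally
Lipschitz up to $o(1)$. Hence every sequence $a\to\iy$ has a subsequence along
which $u_a(w)\to H(\im w)$ locally uniformly, where $H$ is convex and $H(0)=0$.

To identify $H$ we use Ahlfors' half-circle means. If $v$ is continuous and
subharmonic near $0\in\CC$ and vanishes on the real axis there, then
$r^{-1}\int_0^\pi v(re^{i\phi})\sin\phi\,d\phi$ is nondecreasing in $r$. Indeed,
this quantity is constant for the harmonic function in a half-disc with the
boundary values of $v$. We apply this to $v(\zeta)=v_\eta(\zeta y)\ge0$ and let
$\eta\to0$ in \eqref{E2.8}. It follows that the limit
\[
\Theta(y):=\lim_{a\to\iy}\int_0^\pi u_a(e^{i\phi}y)\sin\phi\,d\phi
\]
exists. Since $u_a(tw)=tu_{a/t}(w)$, we have $\Theta(ty)=t\Theta(y)$ for $t>0$.
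Thus $\int_0^\pi t^{-1}H(ty\sin\phi)\sin\phi\,d\phi$ does not depend on $t$. By
convexity, $t^{-1}H(ty)$ is nondecreasing, so it must be constant. Hence
$H=2\Theta/\pi$ is homogeneous and does not depend on the subsequence.

The function $H$ is even because $G(\bar z)=G(z)$. It is even in
$y_1,\ldots,y_k$ because $\theta_0$ is. Inequality \eqref{E2.2} with $R=D$ gives
$H(y)\ge c\sqrt{\mathcal Q(y)}$. So $H$ is a norm, and it is the support function
of a body $\Sigma_\xi$ with the stated symmetries.
\end{proof}

\noindent
\textbf{Convex Bodies.}
In Case II we use a theorem of Burns, Levenberg, and Ma'u \cite{BLM} (see also
\cite{M}). It states that for every $z\in\CC^m\setminus\Omega$ there is a curve
$e(\tau)=x+u\cos\tau+v\sin\tau$, with $x,u,v\in\R^m$, such that
$e(\R)\subset\Omega$ and $e(iG(z))=z$.

\begin{proposition}\label{P2.4}
In Case II, $aG(\xi+\zeta/a^2)\to h_\xi(\zeta)$ locally uniformly in $\CC^m$ for
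every $\xi\in\Omega$.
\end{proposition}

\begin{proof}
Given $z\in\CC^m$, $b>0$, and $y\in\Omega$, there is exactly one curve $e$ of the
above form with $e(ib)=z$ and $e(\pi)=y$. If $e(\R)\subset\Omega$, then
$G(z)\le b$ by the Phragm\'en--Lindel\"of principle.

Let $\ell$ be an affine function that is nonnegative on $\Omega$, and write
$\ell(e(\tau))=\alpha+\beta\cos\tau+\gamma\sin\tau$. Then
\begin{gather*}
(\alpha\cosh b+\beta)^2-|\ell(z)|^2=(\alpha^2-\beta^2-\gamma^2)\sinh^2b,\\
\alpha\cosh b+\beta=\re\ell(z)+(\cosh b-1)\ell(y).
\end{gather*}
Put $\varkappa(w):=|w|-\re w$. These identities show that $\ell\ge0$ on $e(\R)$
if and only if $\varkappa(\ell(z))\le(\cosh b-1)\ell(y)$. Together with the
quoted theorem, this gives
\[
\cosh G(z)-1=\inf\{t>0:\text{some }y\in\Omega\text{ satisfies }
\varkappa(\ell(z))\le t\ell(y)\text{ for all }\ell\}.
\]

Write $\ell=\ell(\xi)+(\nu,\cdot-\xi)$ and normalize by $\ell(\xi)+|\nu|=1$, so
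that $\ell$ runs over a compact set. The quantity
\[
a^2\varkappa(\ell(\xi+\zeta/a^2))=\varkappa(a^2\ell(\xi)+(\nu,\zeta))
\]
decreases to $0$ as $a\to\iy$ if $\ell(\xi)>0$. It does not depend on $a$ if
$\ell(\xi)=0$, and these $\ell$ correspond to $\nu\in T_\xi^*$. Hence
$a^2(\cosh G(\xi+\zeta/a^2)-1)\ge h_\xi(\zeta)^2/2$.

Conversely, let $t>h_\xi(\zeta)^2/2$. We can choose $y$ in the interior of
$\Omega$ so that, for every $\ell$, the limit of the displayed quantity is
strictly less than $t\ell(y)$. By monotonicity and compactness, the quantity
itself is less than $t\ell(y)$ for all $\ell$ once $a$ is large. This proves
pointwise convergence. By \eqref{E2.1}, the convergence is locally uniform.
\end{proof}

\section{General Domains. Proofs of Theorems \ref{T1}--\ref{T3}}\label{S3}
\noindent
We need three lemmas. The first produces polynomials from entire functions.

Let $\xi$ be any point of $\Omega$ in Case I and a vertex in Case II. In Case I
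we keep $D$ from \eqref{E2.3} and put
\[
A_a\zeta:=\Psi'(\xi)^{-1}
(\zeta_1/a^2,\ldots,\zeta_k/a^2,\zeta_{k+1}/a,\ldots,\zeta_m/a).
\]
In Case II we put $A_a\zeta:=\zeta/a^2$ and choose an affine $D$ with $D(\xi)=0$
and $c|x-\xi|\le D(x)\le1$ on $\Omega$. Let $\Omega_a:=A_a^{-1}(\Omega-\xi)$,
$\phi_a(\zeta):=aG(\xi+A_a\zeta)$, and $D_a(\zeta):=a^2D(\xi+A_a\zeta)$. The
following properties hold for large $a$.
\begin{itemize}
\item[(P1)] The functions $\phi_a$ and $D_a$ converge locally uniformly in
$\CC^m$. We denote the limits by $\phi$ and $D_\iy$.
\item[(P2)] $c\sqrt{D_a(\zeta)}\le1+|\zeta|\le C(1+D_a(\zeta))$ on $\Omega_a$.
\item[(P3)] $\phi_a(\zeta+v)\le C$ for $\zeta\in\Omega_a$, $v\in\CC^m$,
$|v|\le(1+|\zeta|)^{-1}$.
\end{itemize}
In Case II they follow from Proposition \ref{P2.4} and \eqref{E2.1}, and
$\phi=h_\xi$.

In Case I we have $\theta_0(w/a)=\xi+A_aZ(w)$. Here $Z_j(w)=w_j$ for $j>k$, and
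for $j\le k$ the component $Z_j(w)$ is $w_j^2$ plus a quadratic form in
$w_{k+1},\ldots,w_m$. The map $Z:\CC^m\to\CC^m$ is proper and onto. So
Proposition \ref{P2.3} gives (P1) with $\phi(Z(w))=H_{\Sigma_\xi}(\im w)$; the
convergence of $D_a$ is clear. We also see that every $f\in B_{\Sigma_\xi,k}$
equals $F\circ Z$ for an entire $F$ with $|F|\le Ce^\phi$.

Next, let $x=\xi+A_a\zeta\in\Omega$. Then $a|x-\xi|\le C|\zeta|$,
$\zeta_j=a^2(\rho_j(x)+O(|x-\xi|^2))$ for $j\le k$, and $\zeta_j=a\ell_j(x)$ for
$j>k$. These relations and \eqref{E2.3} give (P2). If $x=\theta(s)$ with
$|s|<\delta$, then $a|s|\le C(1+|\zeta|)$ by (P2). Hence, for $v$ as in (P3),
\[
x+A_av=x+\theta'(0)v/a+O(a^{-2})=\theta_s(v/a)+O(a^{-2}),
\]
and (P3) follows from \eqref{E2.7} and \eqref{E2.1}. For all other $x$ we have
$1+|\zeta|\ge ca$, so $A_av=O(a^{-2})$ and \eqref{E2.1} suffices.

Let $U_\nu$ be the polynomial of degree $\nu$ with
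$U_\nu(\sin^2t)=\frac{\sin(2\nu+1)t}{(2\nu+1)\sin t}$. For $\eta>0$ we use the
needle polynomial $K_a:=U_{\lfloor\eta a\rfloor}(D)\in\PP_{C\eta aV}$. It
satisfies
\begin{equation}\label{E3.1}
K_a(\xi)=1,\qquad |K_a|\le\min\{1,C_\eta(1+a^2D)^{-1/2}\}\quad\text{on }\Omega,
\end{equation}
and $K_a(\xi+A_a\cdot)\to S_\eta:=\sinc(2\eta\sqrt{D_\iy})$ locally uniformly.

\begin{lemma}\label{L3.1}
Let $F$ be entire with $|F|\le Ce^\phi$, and let $l\in\mathbb N$, $\eta>0$. Then
there are $P_a\in\PP_{(a+Cl\eta a+C)V}$ such that
$P_a(\xi+A_a\cdot)\to FS_\eta^l$ locally uniformly and
\[
|P_a(\xi+A_a\zeta)|\le C_{F,l,\eta}(1+|\zeta|)^{2m+2-l/2},\qquad\zeta\in\Omega_a.
\]
\end{lemma}

\begin{proof}
H\"ormander's theorem \cite[Theorem 4.4.2]{H} says that for a psh function $\psi$
on $\CC^m$ and a $\bar\partial$-closed $(0,1)$-form $\alpha\in L_2(e^{-\psi})$,
the equation $\bar\partial u=\alpha$ has a solution with
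\[
\int|u|^2e^{-\psi}(1+|\zeta|^2)^{-2}\le\int|\alpha|^2e^{-\psi}.
\]
Let $\chi$ be smooth, equal to $1$ for $|\zeta|\le1$ and to $0$ for
$|\zeta|\ge2$. Let $R_a\to\iy$ so slowly that $|\phi_a-\phi|\le1$ for
$|\zeta|\le2R_a$, and put $\chi_a:=\chi(\cdot/R_a)$. We apply the theorem with
$\psi=2\phi_a+m\log(1+|\zeta|^2)$ and $\alpha=F\bar\partial\chi_a$. The
right-hand side is then $O(R_a^{-2})$. So the entire functions $F_a:=\chi_aF-u$
tend to $F$ locally in $L_2$, hence locally uniformly, and
\[
\int_{\CC^m}|F_a|^2e^{-2\phi_a}(1+|\zeta|^2)^{-m-2}\le C.
\]
The mean value inequality on unit balls and \eqref{E2.1} give
$|F_a|\le C_a(1+|\zeta|)^{m+2}e^{\phi_a}$. By Lemma \ref{L2.1}(c),
$F_a(A_a^{-1}(\cdot-\xi))\in\PP_{(a+C)V}$. The mean value inequality on balls of
radius $(1+|\zeta|)^{-1}$ and (P3) give $|F_a|\le C(1+|\zeta|)^{2m+2}$ on
$\Omega_a$. It remains to multiply by $K_a^l$ and to use \eqref{E3.1} and (P2).
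\end{proof}

\begin{lemma}\label{L3.2}
Let $k'\le k$. Suppose that $\Sigma$ is symmetric in each $t_j$ with
$k'<j\le k$, and that the power weight $\omega$ does not depend on these
variables. Then
\[
\NN_{p,q}(B_{\Sigma,k'},\R^m,\omega)\le
2^{(k-k')\sigma}\NN_{p,q}(B_{\Sigma,k},\R^m,\omega).
\]
\end{lemma}

\begin{proof}
It suffices to consider $k=k'+1$. For $f\in B_{\Sigma,k'}\cap L_{p,\omega}$, the
function $f(\ldots,t_k-T,\ldots)+f(\ldots,-t_k-T,\ldots)$ belongs to
$B_{\Sigma,k}$. As $T\to\iy$, its $L_{r,\omega}$-quasinorm tends to $2^{1/r}$
times that of $f$ for $p\le r<\iy$. This is seen by approximating $f$ by
compactly supported functions. On translates of a fixed ball that move with the
first term, the second term tends to zero in measure. So the lower limit of the
uniform norms is at least $\|f\|_{L_\iy}$.
\end{proof}

The last lemma goes from polynomials to entire functions. For $\xi\in X$, let
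$\MM_{q}(\xi)$ be the quantity under the supremum in Theorem \ref{T1} or Theorem
\ref{T3}. Put $\MM_q:=\sup_X\MM_q(\xi)$ and $d\nu_a:=a^\mu W\,dx$. We equip
$\Omega$ with the metric
\[
d(x,y):=\begin{cases}
|x-y|+\sum_{j=1}^N\bigl|\sqrt{\rho_j(x)}-\sqrt{\rho_j(y)}\bigr|&\text{in Case I},\\
|x-y|^{1/2}&\text{in Case II}.
\end{cases}
\]
In Case I, $d(\theta(s),\theta(s'))\asymp|s-s'|$ for small $s,s'$ whose first $k$
coordinates are nonnegative. A change of variables gives
\begin{equation}\label{E3.2}
W(\theta(t))\,|\det\theta'(t)|=(2^kc_\xi+o(1))\,\omega_\xi(t),\qquad t\to0.
\end{equation}

\begin{lemma}\label{L3.3}
Along a sequence $a\to\iy$, let $P_a\in\PP_{aV}$ and $x_a\in\Omega$ satisfy
\[
\|P_a\|_{L_\iy(\Omega)}\le C,\qquad\int_\Omega|P_a|^p\,d\nu_a\le C,\qquad
|P_a(x_a)|\ge\beta>0.
\]
Then, along a subsequence, $x_a\to\xi\in X$ and there are numbers
$I_r\in(0,\iy)$, $p\le r<\iy$, such that
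\begin{equation}\label{E3.3}
\lim_{R\to\iy}\limsup_{a\to\iy}
\Bigl|\int_{d(x,x_a)<R/a}|P_a|^r\,d\nu_a-I_r\Bigr|=0,
\end{equation}
\begin{equation}\label{E3.4}
\beta\le\MM_\iy(\xi)I_p^{1/p},\qquad
I_q^{1/q}\le\MM_q(\xi)I_p^{1/p}\quad(p<q<\iy).
\end{equation}
\end{lemma}

\begin{proof}
We pass to subsequences freely and assume that $x_a\to\xi\in\Omega$.

\emph{Case I.} Write $x_a=\theta(s_a)$, where $s_a\to0$ and $s_{a,j}\ge0$ for
$j\le k$. After renumbering, $as_{a,j}$ is bounded for $j\le k'$ and tends to
infinity for $k'<j\le k$. We replace $s_{a,j}$ by $0$ for $j\le k'$; this moves
$s_a$ by $O(1/a)$.

The functions $P_a(\theta_{s_a}(w/a))$ are now even in $w_1,\ldots,w_{k'}$. By
Lemmas \ref{L2.1}(b) and \ref{L2.2} and Proposition \ref{P2.3}, they are bounded
by $C\exp(H_{\Sigma_\xi}(\im w)+o(1))$ on compact sets. So we may assume that they
converge locally uniformly to some $f\in B_{\Sigma_\xi,k'}$. The gradient bound
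of Lemma \ref{L2.1}(b) shows that $P_a(\theta(s_a+t/a))\to f(t)$ locally
uniformly in $\R^m$. In particular, $\|f\|_{L_\iy}\ge\beta$.

Let $O_R:=\{t:|t|<R,\ t_j\ge0\text{ for }j\le k'\}$. By \eqref{E3.2},
\begin{equation}\label{E3.5}
\int_{\theta(s_a+O_R/a)}|P_a|^rW\,dx
=(2^kc_\xi+o(1))\,\kappa_a\int_{O_R}|f|^r\prod_{j\le k'}t_j^{2\la_j}\,dt,
\end{equation}
where $\kappa_a:=a^{-m}\prod_{j\le k}\max\{s_{a,j},1/a\}^{2\la_j}$. Up to this
point the bound on $\int|P_a|^pd\nu_a$ has not been used. It now shows that
\[
a^\mu\kappa_a=a^{\mu-m-2\sum_{j\le k}\la_j^+}
\prod_{j\le k}\Bigl(a^{2\la_j^+}\max\{s_{a,j},1/a\}^{2\la_j}\Bigr)
\]
is bounded, where $\la_j^+:=\max\{\la_j,0\}$. The first exponent is nonnegative,
because every subset of $J(\xi)$ equals $J(x)$ for some $x\in\Omega$. The $j$th
factor of the product equals $1$ if $\la_j=0$, or if $\la_j>0$ and $j\le k'$.
Otherwise it tends to infinity. Hence $\la_j\ge0$ for $j\le k$, $\la_j=0$ for
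$k'<j\le k$, $\xi\in X$, and $a^\mu\kappa_a=1$. Thus \eqref{E3.3} holds with
$I_r=2^{k-k'}c_\xi\int_{\R^m}|f|^r\omega_\xi\,dt$, and \eqref{E3.4} follows from
Lemma \ref{L3.2}.

\emph{Case II.} By Lemma \ref{L2.1}, we may assume that $P_a(x_a+\zeta/a^2)$
converges locally uniformly to an entire $f\not\equiv0$ with
$|f(\zeta)|\le C\exp(C|\zeta|^{1/2})$. By Blaschke's selection theorem, we may
also assume that the sets $a^2(\Omega-x_a)$ converge locally to a closed convex
set $T$. They eventually contain $t(y-x_a)$ for any $t\ge0$ and $y\in\Omega$, so
$T\supset T_\xi$. Moreover, $f\in L_p(T)\cap L_\iy(T)$.

The set $T$ contains no line. Otherwise it would be a union of parallel lines,
and $f$ would be constant on each of them by the Phragm\'en--Lindel\"of theorem.
This is impossible for a nonzero $f\in L_p(T)$. In particular, $\xi$ is a vertex.

The vectors $a^2(\xi-x_a)$ are bounded. Otherwise a limit $e$ of their directions
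would satisfy $[0,\iy)e\subset T$ and $-e\in T_\xi$, and $T$ would contain a line.
So we may assume that $P_a(\xi+\zeta/a^2)$ converges to a translate $F$ of $f$.
Then $\sup_{T_\xi}|F|\ge\beta$, and $F\in E_\xi$ by Proposition \ref{P2.4}. The
lemma follows with $I_r=\int_{T_\xi}|F|^r$.
\end{proof}

\noindent
\emph{Proof of Theorems \ref{T1} and \ref{T3}.}
Let $\underline L_q$ and $\overline L_q$ be the lower and upper limits of
$a^{-\mu\sigma}\NN_{p,q}(\PP_{aV},\Omega,W)$ as $a\to\iy$.

\smallskip\noindent
\textbf{Step 1.} We prove that $\underline L_q\ge\MM_q$. In Case I, let
$\xi\in\Omega$ and $f=F\circ Z\in B_{\Sigma_\xi,k}$. Take $P_a$ from Lemma
\ref{L3.1}, with $l$ so large that $p(l/2-2m-2)>\mu_\xi$. Since
$A_a^{-1}(\theta(t/a)-\xi)\to Z(t)$, we have
\[
P_a(\theta(t/a))\to f_\eta(t):=f(t)S_\eta^l(Z(t)),\qquad t\in\R^m.
\]
By (P2), $|P_a(\theta(t/a))|\le C(1+|t|)^{2m+2-l/2}$ for $|t|<\delta a$, and
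$|P_a|\le Ca^{2m+2-l/2}$ on the rest of $\Omega$. The map $\theta$ is
$2^k$-to-one almost everywhere. So \eqref{E3.2} and dominated convergence give
\begin{equation}\label{E3.6}
a^{\mu_\xi}\int_\Omega|P_a|^rW\,dx\to c_\xi\int_{\R^m}|f_\eta|^r\omega_\xi\,dt,
\qquad p\le r<\iy.
\end{equation}
Also, $\liminf\|P_a\|_{L_\iy(\Omega)}\ge\|f_\eta\|_{L_\iy(\R^m)}$. For $\xi\in X$
and $f\not\equiv0$ we conclude that
\[
\underline L_q\ge(1+Cl\eta)^{-\mu\sigma}c_\xi^{-\sigma}
\|f_\eta\|_{L_{q,\omega_\xi}(\R^m)}\big/\|f_\eta\|_{L_{p,\omega_\xi}(\R^m)}.
\]
The choice $f=1$ shows that $\underline L_q>0$. On $\R^m$ we have
$|f_\eta|\le|f|$, and $f_\eta\to f$ as $\eta\to0$. Taking
$f\in L_{p,\omega_\xi}$ and using Fatou's lemma, we obtain
$\underline L_q\ge\MM_q(\xi)$.

In Case II the sets $\Omega_a$ increase and exhaust $T_\xi$ up to a null set. For
$F\in E_\xi$, Lemma \ref{L3.1} gives
$a^{2m}\int_\Omega|P_a|^r\to\int_{T_\xi}|FS_\eta^l|^r$ in place of \eqref{E3.6}.
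The same two conclusions follow for every vertex $\xi$.

\smallskip\noindent
\textbf{Step 2.} Let $q=\iy$. We may assume that $\overline L_\iy>0$. Along a
sequence, choose $P_a$ and $x_a$ with $\|P_a\|_{L_\iy(\Omega)}=|P_a(x_a)|=1$ and
$\int|P_a|^pd\nu_a\to\overline L_\iy^{\,-p}$. Lemma \ref{L3.3} gives
$0<I_p\le\overline L_\iy^{\,-p}$ and $1\le\MM_\iy I_p^{1/p}$. So $\overline L_\iy$
is finite and does not exceed $\MM_\iy$. Together with Step 1, this proves both
theorems for $q=\iy$.

\smallskip\noindent
\textbf{Step 3.} Let $q<\iy$. Along a sequence, choose $P_a$ with
$\int|P_a|^pd\nu_a=1$ and $\int|P_a|^qd\nu_a\to\overline L_q^{\,q}$. By Step 2,
the $P_a$ are uniformly bounded on $\Omega$. In particular,
$\overline L_q<\iy$.

Fix $\beta>0$. We select, one after another, sequences $x_a^1,x_a^2,\ldots$ with
$|P_a(x_a^i)|\ge\beta$ and $a\,d(x_a^i,x_a^j)\to\iy$ for $i\ne j$. At each stage
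we pass to a subsequence for which Lemma \ref{L3.3} provides numbers $I_r^i$. For
fixed $R$ the balls in \eqref{E3.3} are eventually disjoint, so
$\sum_iI_p^i\le1$. By \eqref{E3.4}, $\beta^p\le\MM_\iy^pI_p^i$. Hence the
selection stops after finitely many stages (possibly none).

When it stops, there is $R$ such that for all large $a$ in the last subsequence,
the set $\{|P_a|\ge\beta\}$ is covered by the balls $d(x,x_a^i)<R/a$. Outside
these balls $|P_a|^q\le\beta^{q-p}|P_a|^p$. Since $q/p>1$, we get
\[
\overline L_q^{\,q}\le\sum_iI_q^i+\beta^{q-p}
\le\MM_q^q\sum_i(I_p^i)^{q/p}+\beta^{q-p}\le\MM_q^q+\beta^{q-p}.
\]
Letting $\beta\to0$ completes the proof.\hfill$\Box$

\medskip\noindent
\emph{Proof of Theorem \ref{T2}.}
The lower bound follows from \eqref{E3.6}, because $P_a(\xi)\to f(0)$.

Let $L>0$ be the upper limit. Along a sequence, choose $P_a\in\PP_{aV}$ with
$P_a(\xi)=1$ and $a^{\mu_\xi}\int|P_a|^pW\to L^{-p}$. Fix $\vep>0$ and an integer
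$l$ with $lp\ge\mu$. For small $\eta$ the polynomials $\tilde P_a:=P_aK_a^l$ lie
in $\PP_{a(1+\vep)V}$. Since $D(x)\asymp d(x,\xi)^2$, \eqref{E3.1} gives
\begin{equation}\label{E3.7}
\int_\Omega|\tilde P_a|^p(1+a\,d(x,\xi))^{\mu}W\,dx\le Ca^{-\mu_\xi}.
\end{equation}

Let $x_a$ be a maximum point of $|\tilde P_a|$ on $\Omega$, with $x_a\to\xi'$. We
apply \eqref{E3.5} at $\xi'$ to $\tilde P_a/\tilde P_a(x_a)$, with $(1+\vep)V$ in
place of $V$. Here
\[
\kappa_a\ge c\,a^{-\mu_\xi}(1+a\,d(x_a,\xi))^{-\mu}.
\]
For $\xi'\ne\xi$ this holds because $\kappa_a\ge a^{-\mu}$. For $\xi'=\xi$ it
holds because $\kappa_a=a^{-\mu_\xi}\prod_{j\le k}\max\{as_{a,j},1\}^{2\la_j}$,
$2\la_j>-1$, and $\mu\ge m$. Comparing \eqref{E3.5} with \eqref{E3.7}, we see that
$\tilde P_a(x_a)$ is bounded along a subsequence.

We can therefore apply \eqref{E3.5} to $\tilde P_a$ at $\xi$, with $s_a=0$. It
yields $f\in B_{(1+\vep)\Sigma_\xi,k}$ with $f(0)=1$. Since
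$|\tilde P_a|\le|P_a|$ on $\Omega$, we have $c_\xi\int|f|^p\omega_\xi\le L^{-p}$.
It remains to pass to $f(\cdot/(1+\vep))$ and let $\vep\to0$.\hfill$\Box$

\section{The Range $0<p<1$. Proof of Theorem \ref{T6}}\label{S4}
\noindent
The proof rests on uniqueness in a nonconvex extremal problem. We identify the
zeros of a minimizer with the preimages of the corners of a fixed plane domain
under its Riemann map.

\begin{proposition}\label{P4.1}
Let $0<p<1$, $l\in\mathbb N$, and $A:=2\kappa-lp-1\ge1$. Then exactly one monic
polynomial $Q$ of degree $l$ minimizes $\int_\R|Q(u)|^p(1+u^2)^{-\kappa}du$.
\end{proposition}

\begin{proof}
A minimizer $Q$ exists by compactness. Let $E$ be the minimum.

\smallskip\noindent
\textbf{Step 1.} The zeros of $Q$ are real, since replacing a nonreal zero by its
real part decreases the integral. Suppose that $s$ is a zero of multiplicity
$\nu\ge2$. Replace a factor $(u-s)^2$ by $(u-s)^2-\eta^2$. The integral becomes
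\[
E(\eta)=\int_\R|v|^{(\nu-2)p}|v^2-\eta^2|^pw(v)\,dv,
\]
where $w\ge0$ is continuous and $w(0)>0$. For $\eta>0$,
\[
-\frac{E'(\eta)}{2p\eta^{\nu p}}=\int_\R|v|^{(\nu-2)p}|v^2-1|^{p-1}
\operatorname{sgn}(v^2-1)\,w(\eta v)\,dv.
\]
On $|v|>1$ we use Fatou's lemma and the substitution $v\mapsto1/v$. The lower
limit of the right-hand side as $\eta\to0$ is then at least
\[
2w(0)\int_0^1\bigl(v^{-\nu p}-v^{(\nu-2)p}\bigr)(1-v^2)^{p-1}dv\in(0,\iy].
\]
This contradicts minimality. So $Q$ has simple zeros $s_1<\cdots<s_l$.

Let $\varrho:=E^{-1}|Q|^p(1+u^2)^{-\kappa}$; this is an absolutely continuous
probability density. Differentiation in $s_j$ gives the relations (cf.\
\cite{BCOS})
\begin{equation}\label{E4.1}
\int_\R\frac{\varrho(u)}{u-s_j}\,du=0,\qquad1\le j\le l.
\end{equation}

\noindent
\textbf{Step 2.} Let $K(z):=\int_\R\varrho(u)(z-u)^{-1}du$ for $\im z>0$. Then
$\im K<0$. The function $u\varrho(u)$ is H\"older continuous and $O(|u|^{-A})$,
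and its derivative is $O(|u|^{-A-1})$ at infinity. By the standard properties of
Cauchy integrals, $K$ is continuous for $\im z\ge0$, $\im K=-\pi\varrho$ on $\R$,
and $zK(z)\to1$ as $z\to\iy$.

We have $(1+u^2)\varrho'=R\varrho$, where
\[
R(u):=p(1+u^2)\frac{Q'(u)}{Q(u)}-2\kappa u
=-(A+1)u+d_0+\sum_{j=1}^l\frac{d_j}{u-s_j}
\]
with some constants $d_j$. Integration by parts and \eqref{E4.1} give
\begin{align*}
(1+z^2)K'(z)&=\int_\R\frac{R(u)\varrho(u)}{z-u}\,du+\int_\R(z+u)\varrho'(u)\,du\\
&=R(z)K(z)-\int_\R\frac{R(z)-R(u)}{z-u}\varrho(u)\,du-1=R(z)K(z)+A.
\end{align*}
For $0\le\im z<1$ define, with principal branches,
\[
M(z):=E^{-1}(1+z^2)^{-\kappa}\prod_{j=1}^l(s_j-z)^p,\qquad\varphi:=iK/M,
\]
where the values on $\R$ are limits from above. The differential equation becomes
$\varphi'=iA/((1+z^2)M)$. Since $p<1$, the function $\varphi$ extends
continuously to each $s_j$.

Put $s_0:=-\iy$ and $s_{l+1}:=\iy$. On $(s_j,s_{j+1})$ we have
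$M=e^{-i\pi pj}\varrho$, and so
\begin{equation}\label{E4.2}
\varphi=e^{i\pi pj}(\pi+ih),\qquad h:=\frac{\re K}{\varrho},\qquad
h'=\frac A{(1+u^2)\varrho}>0.
\end{equation}
Continuity at $s_j$ means that $\pi+ih(s_j-)=e^{i\pi p}(\pi+ih(s_j+))$. This
forces
\begin{equation}\label{E4.3}
h(s_j-)=-h(s_j+)=\pi\tan(\pi p/2),\qquad1\le j\le l.
\end{equation}
In addition, $h(u)\to\pm\iy$ as $u\to\pm\iy$.

\smallskip\noindent
\textbf{Step 3.} The function
\[
\psi(z):=(1+z^2)\,(iEK(z))^{1/\kappa}\prod_{j=1}^l(s_j-z)^{-p/\kappa}
\]
is holomorphic for $\im z>0$. Its only zero there is a simple zero at $i$. Near
$\R$ it is a branch of $\varphi^{1/\kappa}$, so it is continuous up to $\R$. At
infinity, $|\psi(z)|\asymp|z|^{A/\kappa}$.

On $(s_j,s_{j+1})$ we have $\psi=e^{i\pi pj/\kappa}(\pi+ih)^{1/\kappa}$. By
\eqref{E4.2} and \eqref{E4.3}, the curve $\Gamma:=\psi(\R)$ and the points
$\psi(s_j)$ depend only on $p$, $l$, and $\kappa$. Along $\R$ the argument of
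$\psi$ increases strictly, in total by $\pi(lp+1)/\kappa<2\pi$. Hence $\psi$ maps
$\R\cup\{\iy\}$ homeomorphically onto the Jordan curve $\Gamma\cup\{\iy\}$, and
$0$ lies in the complementary component $\mathcal D$ to the left of $\Gamma$.

By the argument principle, the number of preimages under $\psi$ is constant on
each of the two components, and on $\mathcal D$ it is larger by one. Since $0$ has
one preimage, these numbers are $1$ and $0$. As $\psi$ is open, no interior point
is mapped to $\Gamma$. Thus $\psi$ is the conformal map of the upper half-plane
onto $\mathcal D$ with $\psi(i)=0$ and $\psi(\iy)=\iy$. This map is unique, so the
zeros $s_j$ are determined by $p$, $l$, and $\kappa$.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{T6}.}
Let $e_n$ be the minimum of $\int_{-\pi}^\pi|T(t)|^p|2\sin(t/2)|^\gamma dt$ over
the trigonometric polynomials $T$ of degree at most $n$ with $T(0)=1$. With
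$u=\cot(t/2)$, these $T$ are exactly the functions $Q(u)(1+u^2)^{-n}$, where $Q$
is monic of degree $2n$. The integral equals
\[
2^{\gamma+1}\int_\R|Q(u)|^p(1+u^2)^{-np-\gamma/2-1}du.
\]
For $p<1$, Proposition \ref{P4.1} with $A=\gamma+1$ shows that the minimizer
$T_n$ is unique, and therefore even. For $p\ge1$ an even minimizer $T_n$ is
obtained by averaging.

Let $f\in B_1\cap L_{p,|t|^\gamma}(\R)$ and $f(0)=1$. Fix an integer $l\ge2$ with
$lp>\gamma+1$, and put $f_\vep(t):=f((1-\vep)t)\sinc^l(\vep t/l)\in B_1$. By the
Poisson summation formula, $\sum_{j\in\mathbb Z}f_\vep(n(t+2\pi j))$ is a
trigonometric polynomial of degree at most $n$. On $[-\pi,\pi]$ it equals
$f_\vep(nt)+O(n^{-l})$. Letting $n\to\iy$ and then $\vep\to0$, we obtain
\begin{equation}\label{E4.4}
\limsup_{n\to\iy}n^{\gamma+1}e_n\le\int_\R|f(t)|^p|t|^\gamma dt.
\end{equation}

By Bernstein's inequality, $|T_n|\ge\|T_n\|_{L_\iy}/2$ on an interval of length
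$1/n$. Hence $\|T_n\|_{L_\iy}^p\le Cn^{\gamma+1}e_n\le C$, and
$|T_n(z/n)|\le Ce^{|\im z|}$. A subsequence of $T_n(\cdot/n)$ converges to some
$g_0\in B_{1,e}$ with $g_0(0)=1$. By Fatou's lemma and \eqref{E4.4},
$\int|g_0|^p|t|^\gamma dt\le\int|f|^p|t|^\gamma dt$ for every $f$ as above.
\hfill$\Box$

\section{The Cube and the Ball. Proofs of Theorems \ref{T4} and \ref{T5}}
\label{S5}
\noindent
\emph{Proof of Theorem \ref{T4}.}
For the cube we have the known formula (cf.\ \cite{BL})
\[
G(\cos w_1,\ldots,\cos w_m)=H_V(\im w).
\]
Indeed, the right-hand side defines an admissible function, and the upper bound
follows from the Phragm\'en--Lindel\"of principle on the lines $w=x+\tau y$ with
$x,y\in\R^m$.

We describe $Q^m$ by the functions $2(1\mp x_j)$. As the $j$th component of $\Psi$
we take $2(1\mp x_j)$ if $\xi_j=\pm1$, and $(x_j-\xi_j)(1-\xi_j^2)^{-1/2}$ if
$|\xi_j|<1$. Then $\Sigma_\xi=V$ for all $\xi$, and $c_\xi$ is a product of $m$
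factors. The $j$th factor equals $2^{\pm(\beta_j-\alpha_j)-1}$ if $\xi_j=\pm1$,
and $(1-\xi_j)^{\alpha_j+1/2}(1+\xi_j)^{\beta_j+1/2}$ otherwise.

The set $X$ is a product as well. For $j>k$ the allowed values are $|\xi_j|<1$,
and the least factor is $b_j$. For $j\le k$ the value $\xi_j=1$ is allowed and
gives the factor $b_j$. The value $\xi_j=-1$ is allowed only if
$\alpha_j=\beta_j$, and it gives the same constant. Values $|\xi_j|<1$ are
allowed only if $\alpha_j=-1/2$. In that case the factor is at least
$2^{\beta_j+1/2}=2b_j$, so by Lemma \ref{L3.2} they give no larger constant than
$\xi_j=1$. It remains to apply Theorem \ref{T1}.\hfill$\Box$

\medskip\noindent
\emph{Proof of Theorem \ref{T5}.}
(a) We take $\rho_1=1-|x|^2$ and use Lundin's formula
$\cosh2G(z)=|z|^2+|(z,z)-1|$ (see \cite[Sect. 5.4]{K}). By rotation invariance it
suffices to consider $\xi=(b,0,\ldots,0)$, $0\le b\le1$.

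For $b=1$ let $\Psi=(1-|x|^2,x_2,\ldots,x_m)$. Then
$\theta_0(w)=(1-(w,w)/2,w_2,\ldots,w_m)$ and $c_\xi=1/2$. For $b<1$ let
$\Psi=((x_1-b)(1-b^2)^{-1/2},x_2,\ldots,x_m)$. Then $c_\xi=(1-b^2)^\la$. In both
cases substitution gives $\cosh2G(\theta_0(iy))=1+2|y|^2+o(|y|^2)$, so
$\Sigma_\xi=\BB^m$.

If $\la>0$, then $X$ is the sphere. If $\la<0$, then $X$ is the open ball, and
$c_\xi$ is least at the centre. If $\la=0$, then $X=\BB^m$, and by Lemma
\ref{L3.2} the supremum is attained on the sphere. So (a) follows from Theorem
\ref{T1}.

(b) Let $\gamma:=m+2\la-1$, and let $g_0$ be the even extremal function of Theorem
\ref{T6}, with $g_0(0)=1$. Let $\omega\ge0$ be an even, locally integrable
function on $\R^n$ that is homogeneous of degree $\gamma+1-n$. The restriction of
$F\in B_{\BB^n}$ to a line through the origin belongs to $B_1$. Integration in
polar coordinates therefore gives
\begin{equation}\label{E5.1}
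\int_{\R^n}|F|^p\omega\,dy\ge|F(0)|^p\int_{\R^n}|g_0(|y|)|^p\omega(y)\,dy.
\end{equation}
We also note that
\begin{equation}\label{E5.2}
2\bigl(\im\sqrt{(z,z)}\bigr)^2=|(z,z)|-\re(z,z)\le2|\im z|^2.
\end{equation}
So $f_0(t):=g_0(|t|)$ belongs to $B_{\BB^m,1}$.

We claim that for all $f\in B_{\BB^m,1}$ and $s\in\R^m$,
\begin{equation}\label{E5.3}
\int_{\R^m}|f|^p|t_1|^{2\la}dt\ge|f(s)|^p\int_{\R^m}|f_0|^p|t_1|^{2\la}dt.
\end{equation}
For $\la=0$ this is \eqref{E5.1} with $F=f(s+\cdot)$. For $\la>0$ we put
\[
F(y_0,\ldots,y_m):=f\Bigl(\sqrt{y_0^2+(y_1+s_1)^2},\,y_2+s_2,\ldots,y_m+s_m\Bigr).
\]
By \eqref{E5.2}, $F\in B_{\BB^{m+1}}$, and $F(0)=f(s)$. We apply \eqref{E5.1} with
$n=m+1$ and $\omega=|y_0|^{2\la-1}$. Polar coordinates in the $(y_0,y_1)$-plane
show that the two integrals in \eqref{E5.1} are those in \eqref{E5.3}, each
multiplied by $\int_0^\pi\sin^{2\la-1}\phi\,d\phi$. This proves the claim.

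Thus $f_0$ is extremal for the constant in part (a) with $q=\iy$. Since
\[
\int_{\R^m}|f_0|^p|t_1|^{2\la}dt
=\frac{\pi^{(m-1)/2}\Gamma(\la+1/2)}{\Gamma(\la+m/2)}
\int_\R|g_0(u)|^p|u|^\gamma du,
\]
the first equality in \eqref{E1.2} follows. By \eqref{E5.1} with
$\omega=|t|^{2\la}$, the function $f_0$ is also extremal for
$\NN_p^{\,0}(B_{\BB^m},\R^m,|t|^{2\la})$. Its norm, computed in polar
coordinates, gives the second equality.\hfill$\Box$

\end{document}
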